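\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title{Local trace formulae in Toeplitz quantization\\ beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Paoletti's local trace formula describes the smoothed spectral projector of a Toeplitz operator near the fixed locus of one period of a holomorphic Hamiltonian flow. We extend it to general positive Hamiltonians and to test functions whose support grows with the spectral parameter $\lambda$. The kernel is expanded as a sum over the orbit segments that nearly join its two arguments. The admissible time is governed by a shadowing constant of the flow, not by its Lyapunov exponent. On Anosov energy levels the formula holds up to any multiple of $\log\lambda$. If the data are real-analytic, it holds up to a time $\lambda^a$ with $a>0$, and the remainder is at most $\exp(-\lambda^a)$.
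\end{abstract}

\section{Introduction}

The wave trace of a positive elliptic operator can be singular only at the periods of its classical flow \cite{dg}, and the same is true for Toeplitz operators \cite{bg}. Paoletti \cite{p1} localized this statement for Hamiltonians with holomorphic flow: he found the scaling asymptotics of the smoothed spectral projector along the fixed locus of a clean isolated period. Non-holomorphic flows were later treated, in several settings, in \cite{p2}, \cite{zz}, \cite{io} and \cite{cl}. In these asymptotic expansions the test function is fixed, so only orbits of bounded length are seen.

Our purpose is to let the length of the orbits grow with the spectral parameter $\lambda$. For a flow with Lyapunov exponent $\mu>0$, the propagation of Gaussian packets \cite{cr}, \cite{hj} stops at a fraction of the Ehrenfest time $\mu^{-1}\log\lambda$. We show that for hyperbolic flows the local trace formula has no such barrier, provided that it is summed over all orbits that nearly join the two given points.

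We do not propagate packets. We write the kernel as an integral over chains of points, whose length grows with $\lambda$, and evaluate this integral by combining a shadowing lemma with a Gaussian expansion.

We keep the setting of \cite{p1}. Let $M$ be a connected $d$-dimensional complex projective manifold, and $(A,h)$ a positive line bundle on it with curvature $-2i\omega$. Let $\pi:X\to M$ be the unit circle bundle of $A^*$, with connection form $\alpha$. We use the volume forms $dV_M=\omega^d/d!$ and $(2\pi)^{-1}\alpha\wedge\pi^*dV_M$. The Szeg\"o projector of $X$ is $\Pi=\bigoplus_k\Pi_k$.

Let $f\in\mathcal C^\infty(M)$ be positive; we write $f$ also for its pull-back to $X$. Its Hamiltonian vector field $\upsilon_f$ for $2\omega$ lifts to the contact field $\widetilde\upsilon_f=\upsilon_f^\sharp-f\,\partial_\theta$, with flow $\phi^X_\tau$. We set $g_\tau=\phi^X_{-\tau}$, and use the same symbol for the induced flow on $M$. Put $\mathcal T_f=\Pi\circ i\widetilde\upsilon_f\circ\Pi$ and $U(\tau)=e^{i\tau\mathcal T_f}\Pi$. The object of the local trace formula is the smooth kernel
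$$
S_{\chi e^{-i\lambda(\cdot)}}(x,y)=\int\chi(\tau)\,e^{-i\lambda\tau}\,U(\tau)(x,y)\,d\tau
=\sum_j\widehat\chi(\lambda-\lambda_j)\,e_j(x)\,\overline{e_j(y)},
$$
where $(e_j)$ is an orthonormal eigenbasis of $\mathcal T_f$ in the Hardy space, with eigenvalues $\lambda_j$. If $f$ is \emph{compatible}, that is, if its flow on $M$ is holomorphic, then $U(\tau)=g_\tau^*\circ\Pi$ and this is the kernel studied in \cite{p1}.

Fix an open interval $I\subseteq\mathbb R$ and a compact interval $I'\subset I$. For a vector field $V$ along an orbit $s\mapsto g_s(m)$, let $\mathcal LV(s)=dg_s\,\frac{d}{ds}\big(dg_{-s}V(s)\big)$ be its Lie derivative.

\begin{defn}
The \emph{shadowing constant} $\Lambda(T)$ is the least $\Lambda\ge1$ such that
$$
\max_{0\le s\le\tau}|V(s)|\le\Lambda\left(|V(0)|+|V(\tau)|+\int_0^\tau|\mathcal LV(s)|\,ds\right)
$$
for all $m\in f^{-1}(I)$, all $0\le\tau\le T$, and all continuous, piecewise $\mathcal C^1$ fields $V$ along the orbit of $m$.
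\end{defn}

For $z\in X$ and $v\in T_{\pi(z)}M$, let $z+v$ be the end point of the horizontal lift, starting at $z$, of the geodesic $r\mapsto\exp(rv)$, $0\le r\le 1$. Fix $0<\epsilon\le1/10$ and set
$$
\delta=\epsilon/100,\qquad a=\delta/20 .
$$

\begin{defn}
A \emph{chord} from $x$ to $y$ is a pair $\gamma=(z,\tau_\gamma)\in X\times[-T,T]$ such that
\begin{equation}\label{chord}
x=z+\frac{u}{\sqrt\lambda},\qquad y=g_{\tau_\gamma}(z)+\frac{u'}{\sqrt\lambda}
\end{equation}
with $|u|,|u'|\le\lambda^\delta$. Two pairs $(z,\tau)$ and $(z',\tau')$ are \emph{neighbours} if $|\tau-\tau'|\le\lambda^{-1/4}$ and $\dist_M(\pi g_{r\tau}z,\pi g_{r\tau'}z')\le\lambda^{-1/4}$ for $0\le r\le1$.
\end{defn}

The leading contribution of a chord is built from two classical quantities. Let $D=d_{\pi(z)}g_\tau$.

The first is the unique quadratic form $\psi_{z,\tau}(u,u')$ that vanishes on the graph of $D$ and is such that $\psi_{z,\tau}+\frac12(|u|^2+|u'|^2)$ is holomorphic in $(u,\overline{u'})$. For unitary $D$ it is $\psi_2(Du,u')$, in the notation of \cite{p1}.

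The second is the amplitude of the propagator on the graph of the flow,
$$
w(z,\tau)=\lim_{k\to\infty}(\pi/k)^d\,\big(\Pi_kU(\tau)\big)(z,g_\tau z).
$$
It is computed in \cite[Theorem 1.1]{cl}. Its modulus is $2^{d/2}\det(\mathrm{id}+D^tD)^{-1/4}\le 1$, and $w=1$ if $f$ is compatible. For a chord $\gamma$ we put
$$
W_\gamma=\frac{2\pi\,e^{-i\lambda\tau_\gamma}}{f(z)^{d+1}}\left(\frac\lambda\pi\right)^{d}w(z,\tau_\gamma)\;e^{\psi_{z,\tau_\gamma}(u,u')/f(z)} .
$$

\begin{thm}\label{main}
There are a constant $C$ and polynomials $G_j(z,\tau;u,u',\xi)$ in $(u,u',\xi)$, depending only on $(z,\tau)$, with $G_0=1$ and $G_j$ of parity $j$ in $(u,u')$, for which the following holds. Suppose that
$$
2\le T\le\lambda^a,\qquad\Lambda(T)\le\lambda^{1/6-\epsilon},\qquad N\ge C .
$$
Let $\chi$ be smooth and supported in $[1-T,T-1]$, with $|\chi^{(j)}|\le\lambda^{\delta j}$ for $0\le j\le N$. Assume that one of the following holds:
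\begin{itemize}
\item[(a)] $\lambda$ is sufficiently large in terms of $N$;
\item[(b)] $h$ and $f$ are real-analytic, $N\le\lambda^a$, and $\lambda$ exceeds a fixed constant.
\end{itemize}
Then, for all $x,y\in X$ with $f(x)\in I'$:
\begin{enumerate}
\item Being neighbours is an equivalence relation on the chords from $x$ to $y$, with at most $\lambda\,e^{CT}$ classes.
\item Let $\Gamma$ be any set of representatives of these classes, and put $G_{\gamma,j}=\big(G_j(z,\tau_\gamma;u,u',\partial_\tau)\chi\big)(\tau_\gamma)$. Then
\begin{equation}\label{formula}
\left|S_{\chi e^{-i\lambda(\cdot)}}(x,y)-\sum_{\gamma\in\Gamma}W_\gamma\sum_{j<N}\lambda^{-j/2}G_{\gamma,j}\right|\le e^{CT}\lambda^{C-\delta N}.
\end{equation}
\item For $j<N$ we have $|G_{\gamma,j}|\le\big(\lambda^\epsilon\Lambda(T)^3\big)^j$. In particular $\lambda^{-j/2}|G_{\gamma,j}|\le\lambda^{-2\epsilon j}$.
\end{enumerate}
\end{thm}

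The $G_j$ are the coefficients of the expansion at the fixed time $\tau$, and the proof computes them by Wick's rule. By item 3, the series attached to each chord is asymptotic relative to $W_\gamma$, although $W_\gamma$ may be exponentially small in $T$.

The hypothesis on $\Lambda(T)$ is compatible with exponential instability. We call $I$ a \emph{hyperbolic band} if $df\ne0$ on $f^{-1}(\overline I)$ and there is a continuous invariant splitting $\ker df=\mathbb R\upsilon_f\oplus E^s\oplus E^u$ over this set, with $E^s$ uniformly exponentially contracted by $g_\tau$ and $E^u$ by $g_{-\tau}$. The flow is then Anosov on each of these energy levels.

\begin{cor}\label{anosov}
Let $I$ be a hyperbolic band, and let $\chi,x,y$ be as in Theorem \ref{main}.
\begin{enumerate}
\item For all $B,L>0$ there is $N$ such that the left hand side of (\ref{formula}) is $O(\lambda^{-L})$, uniformly for $T\le B\log\lambda$. In the same range,
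$$
S_{\chi e^{-i\lambda(\cdot)}}(x,y)=\sum_{\gamma\in\Gamma}W_\gamma\Big(\chi(\tau_\gamma)+O\big(\lambda^{2\epsilon-1/2}\big)\Big)+O(\lambda^{-L}).
$$
\item If $h$ and $f$ are real-analytic, $T\le\lambda^a$ and $N=\lfloor\lambda^a\rfloor$, then the left hand side of (\ref{formula}) is at most $\exp(-\lambda^a)$ for large $\lambda$.
\end{enumerate}
The same conclusions hold whenever $\|dg_\tau\|=O(1+|\tau|)$ on $f^{-1}(I)$, for instance for compatible $f$, or on a compact band of regular tori of an integrable system.
\end{cor}

We add some comments.

If $f$ is compatible, then $\Lambda(T)=1$. Take $\chi$ supported near a clean isolated period $\tau_0$, a fixed point $x_0$ of $g_{\tau_0}$, and $x=y=x_0+u/\sqrt\lambda$. The chord $(x_0,\tau_0)$ then gives the expansion and the parity statement of \cite[Theorem 1.1]{p1}.

For every $f$ we have $\|dg_\tau\|\le Ce^{\mu|\tau|}$ for some $\mu$, and hence $\Lambda(T)\le Ce^{\mu T/2}$. So the Theorem applies to all flows on the short logarithmic scale on which a Gaussian packet can be propagated half way from each end. The Corollary shows how much further one can go when $\Lambda(T)$ grows slowly.

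A typical test function is $\chi=\chi_0(\cdot/T)$, where $|\chi_0|\le1$ and $\supp\chi_0\subseteq[-1/2,1/2]$; in case (b) one may take $\chi_0$ in the Gevrey class of order $2$. The kernel then resolves the spectrum at the scale $1/T$, which in item 2 of the Corollary is a negative power of $\lambda$.

Hyperbolic bands do occur. Let $Y$ be a compact hyperbolic surface and $M=Y\times\overline Y$, polarized by its canonical bundle. The diagonal is Lagrangian, so it has a neighbourhood symplectomorphic to a neighbourhood of the zero section of $T^*Y$. Let $f=1+|\xi|^2$ there, and let $f$ be larger elsewhere. Its low regular levels carry the geodesic flow. Since hyperbolicity is an open condition, approximating $f$ gives real-analytic examples.

The idea that a sum over returning and homoclinic orbits describes coherent states after the Ehrenfest time is due to Tomsovic and Heller \cite{th}, who supported it numerically. The closest rigorous work known to us is that of Faure \cite{fa}. He proved the global trace formula for quantized Anosov maps of the two-torus up to any multiple of the Ehrenfest time, paying for a factor $e^{CT}$ with further terms of the expansion, as we do. Lagrangian states are propagated on such time scales in \cite{an}. Truncation at an order growing with $\lambda$ is used, for logarithmic times, in \cite{hj}. The link between hyperbolicity and a bounded inverse of the second variation is classical \cite{amb}. We know of no earlier local trace formula for hyperbolic flows that is valid at polynomial times.

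The exponent $a$ is very small and surely not optimal; we do not reach times of order $\lambda$. Also, at long times the sum in (\ref{formula}) may involve large cancellations, and we do not use it to bound the kernel.

\section{Preliminaries.}

The constants $c,C>0$ may change from line to line. They do not depend on $\lambda$, $T$, $N$, $x$ or $y$.

Let $U_k(\tau)=\Pi_kU(\tau)$. By Tuynman's formula \cite{tu}, on the range of $\Pi_k$ we have $\mathcal T_f=\Pi_k(kf+f_1)\Pi_k$, where $f_1$ is a constant multiple of the Laplacian of $f$. The spectrum of $\mathcal T_f$ on this space therefore lies in $[k\min f-C,\,k\max f+C]$.

We shall use the description of $U_k$ for bounded times given in \cite[\S\S2, 4]{cl}. For $\tau$ in a bounded interval and fixed $N$, uniformly on $X\times X$,
\begin{equation}\label{step}
U_k(\tau)(x,y)=k^d\,E(\tau,x,y)^k\sum_{j<N}k^{-j}\,b_j(\tau,\pi x,\pi y)+O(k^{d-N}).
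\end{equation}
The functions $E$ and $b_j$ are smooth over a fixed neighbourhood $\mathcal O$ of the graph $\{(\tau,m,g_\tau m)\}$, and the main term is taken to be zero outside $\mathcal O$. On the graph, $b_0=\pi^{-d}w$. The function $E$ does not vanish, equals $1$ where $y=g_\tau x$, and satisfies
\begin{gather}
E(\tau,e^{i\theta}x,e^{i\theta'}y)=e^{i(\theta-\theta')}E(\tau,x,y),\notag\\
|E(\tau,x,y)|\le\exp\big(-c\,\dist_M(g_\tau\pi x,\pi y)^2\big).\label{gauss}
\end{gather}
As a section over $M\times\overline M$, it is holomorphic to infinite order along the graph. Since the graph is maximally totally real, this and the values on the graph determine the Taylor series of $E$ there.

On the graph we have $d|E|=0$, so by holomorphy the horizontal derivatives of $E$ vanish. Differentiating $E(\tau,x,g_\tau x)=1$ then gives
\begin{equation}\label{dE}
d\log E=i\,(\alpha_x-\alpha_y+f\,d\tau)\qquad\text{where }y=g_\tau x .
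\end{equation}
Consequently, with $\mathbf v=(v,v')$,
\begin{equation}\label{taylor}
\log E(\tau+\sigma,z+v,g_\tau z+v')=if(z)\,\sigma+\psi_{z,\tau}(\mathbf v)+O\big(\sigma^2+|\sigma||\mathbf v|+|\mathbf v|^3\big).
\end{equation}
Indeed, by holomorphy the quadratic part in $\mathbf v$ differs from $-|\mathbf v|^2/2$ by a form holomorphic in $(v,\overline{v'})$. It vanishes on the graph of $D$ by (\ref{dE}) and Euler's identity, because $\alpha$ vanishes on the radial directions of our charts.

The graph of $D$ is a Lagrangian subspace of $\mathbb C^d\times\overline{\mathbb C^d}$. In unitary coordinates $\xi$ in which it is $\mathbb R^{2d}$, we have $\psi_{z,\tau}=\frac12(\sum\xi_i^2-|\xi|^2)$. Hence, for all $\tau$,
\begin{equation}\label{repsi}
\Re\,\psi_{z,\tau}(\mathbf v)=-\dist\big(\mathbf v,\operatorname{graph}D\big)^2 .
\end{equation}

In the analytic case we need to know how (\ref{step}) depends on $N$. Rough bounds will suffice.

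\begin{lem}\label{analytic}
Let $h$ and $f$ be real-analytic. There is $0<\tau_*\le1$ such that, for $|\tau|\le\tau_*$, the functions $E$ and $b_j$ can be chosen to extend holomorphically to a fixed complex neighbourhood of the graph, where $|b_j|\le C(CN)^{6j}$ for $j\le N$. For $k\ge C$ and $N\le k^{1/12}$, the remainder in (\ref{step}) is at most $k^{C-N}(CN)^{6N}$.
\end{lem}

\textit{Proof.} For $\tau=0$ we use the analytic Bergman kernel theorem \cite{rsv}, \cite{de}, \cite{ch}. It states that $\Pi_k$ has the form (\ref{step}) with coefficients holomorphic on a fixed neighbourhood of the diagonal in $M\times\overline M$ and bounded there by $C^{j+1}j!$. The error is $O(e^{-ck})$ if the sum runs over $j\le ck$, for small $c$.

Let $E$ be the holomorphic extension of its values on the graph. Its Taylor series is the one described above, so (\ref{gauss}) and (\ref{dE}) hold near the graph. In a local frame $E=e^{\Psi(\tau,\zeta,\overline{\zeta'})}$, where $\Psi(0,\cdot,\cdot)=\varphi$ is the polarized K\"ahler potential.

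Let $p$ be $f$ or $f_1$, and let $b$ be holomorphic. Inserting the Bergman kernel, $\Pi_k(p\,e^{k\Psi}b)(\zeta)$ becomes an integral in $\beta\in\mathbb C^d$ with phase
$$
\varphi(\zeta,\overline\beta)-\varphi(\beta,\overline\beta)+\Psi(\tau,\beta,\overline{\zeta'}).
$$
Its complex critical point is $\beta=\zeta$, $\overline\beta=\widetilde\zeta$, where $\partial_\zeta\varphi(\zeta,\widetilde\zeta)=\partial_\zeta\Psi$, and its critical value is $\Psi(\tau,\zeta,\overline{\zeta'})$. For $\tau=0$ and $\zeta=\zeta'$ this point is real and the Hessian is negative definite. The analytic stationary phase lemma with parameters \cite[\S2]{sj} therefore gives, for small $\tau$ and near the graph,
$$
\Pi_k(p\,e^{k\Psi}b)=e^{k\Psi}\Big(\sum_{l<N}k^{-l}L^p_l\,b+O\big((CN/k)^N\sup|b|\big)\Big),
$$
up to an exponentially small error from cutting off. Here $L_0^p=p(\zeta,\widetilde\zeta)$, and $L_l^p$ is a holomorphic differential operator in $\zeta$ of order at most $2l$. By Cauchy's inequalities,
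\begin{equation}\label{cauchy}
|L_l^p\,b(\zeta)|\le C^{l+1}\,l!\,r^{-2l}\sup_{|\beta-\zeta|\le r}|b(\beta)|
\end{equation}
for small $r$. The $\overline\beta\,\overline\beta$ block of the Hessian vanishes, so the $\beta\beta$ block of its inverse vanishes. Thus $L^p_1$ has order one.

The function $\partial_\tau\Psi-if(\zeta,\widetilde\zeta)$ is holomorphic in $(\zeta,\overline{\zeta'})$ and vanishes on the graph by (\ref{dE}). It is therefore zero. The equation $\partial_\tau U_k=i\mathcal T_fU_k$ now reduces formally to the transport equations
$$
\big(\partial_\tau-iL_1^f-iL_0^{f_1}\big)b_j=i\sum_{l=2}^{j+1}\big(L^f_l+L^{f_1}_{l-1}\big)\,b_{j+1-l},
$$
with the Bergman coefficients as initial data. By uniqueness, the local solutions agree on overlaps.

Straighten the characteristics by a holomorphic change of variables. Let $M_j$ be the supremum of $|b_j|$ on a fixed polydisc shrunk by $cj/N$. By (\ref{cauchy}) with $r\asymp1/N$, and since $3l\le6(l-1)$ for $l\ge2$,
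$$
M_j\le C^{j+1}j!+\sum_{l=2}^{j+1}(CN)^{6(l-1)}M_{j+1-l}.
$$
Hence $M_j\le C(CN)^{6j}$, with a larger $C$.

Fix $y$, and let $V(\tau)$ be the main term of (\ref{step}), smoothly cut off near the graph. Put $\rho=k^{C-N}(CN)^{6N}$. By construction, $\partial_\tau V-i\Pi_k(kf+f_1)V$ and $V(0)-\Pi_k(\cdot,y)$ are $O(\rho)$; away from the graph all terms are exponentially small by (\ref{gauss}). Since $\overline\partial V$ is exponentially small, so is $V-\Pi_kV$ in $L^2$, by H\"ormander's estimate. Duhamel's formula and unitarity give $\|V(\tau)-U_k(\tau)(\cdot,y)\|_{L^2}=O(\rho)$. The mean value inequality on balls of radius $1/k$ makes this bound pointwise, at the cost of a fixed power of $k$.

\hfill Q.E.D.

\bigskip

In case (a) we put $\tau_*=1$.

We next turn to the dynamics. Let $|\sigma|\le\tau_*$ and $n|\sigma|\le T$. Consider an orbit $z_j=g_{j\sigma}(z_0)$, $0\le j\le l$, in $f^{-1}(I)$, where $1\le l\le n$. Put $D_j=d_{z_j}g_\sigma$. For $v=(v_0,\dots,v_l)$ with $v_j\in T_{z_j}M$, set
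$$
(\mathcal Fv)_j=v_{j+1}-D_jv_j\qquad(0\le j<l).
$$
We write $\|\cdot\|$ for the $\ell^2$ norm.

\begin{lem}\label{linear}
With $\Lambda'=Cn\Lambda(T)$ we have
\begin{equation}\label{coercive}
\|v\|\le\Lambda'\big(|v_0|+|v_l|+\|\mathcal Fv\|\big),
\end{equation}
and $\mathcal F$ has a right inverse of norm at most $\Lambda'$.
\end{lem}

\textit{Proof.} Apply the definition of $\Lambda(T)$ to the field
$$
V\big((j+r)\sigma\big)=dg_{r\sigma}\big((1-r)v_j+rD_j^{-1}v_{j+1}\big),\qquad0\le r\le1,
$$
reversing the orbit if $\sigma<0$; the case $\sigma=0$ is trivial. Cauchy--Schwarz then gives (\ref{coercive}). Since the $D_j$ are symplectic, for any $p=(p_1,\dots,p_l)$ we have
$$
\sum_{j<l}\omega\big((\mathcal Fv)_j,p_{j+1}\big)=\omega(v_l,p_l)-\omega(v_0,D_0^{-1}p_1)+\sum_{0<j<l}\omega\big(v_j,p_j-D_j^{-1}p_{j+1}\big).
$$
By (\ref{coercive}) along $z_1,\dots,z_l$, the transpose of $\mathcal F$ is thus bounded below by $c/(n\Lambda(T))$. This gives the right inverse.

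\hfill Q.E.D.

\begin{lem}\label{shadow}
Let $m_0,\dots,m_n\in M$, with $f(m_0)$ in a fixed compact subset of $I$, and put
$$
e=\Big(\sum_j\dist_M(g_\sigma m_j,m_{j+1})^2\Big)^{1/2}.
$$
If $\Lambda'^2e\le c$, there is an orbit $z_j=g_{j\sigma}(z_0)$ with $\big(\sum_j\dist_M(m_j,z_j)^2\big)^{1/2}\le8\Lambda'e$.
\end{lem}

\textit{Proof.} We argue by induction on the number of points, the case of one point being trivial. Suppose that an orbit shadows $m_0,\dots,m_{l-1}$ within $8\Lambda'e$. Prolonged by one step, it shadows $m_0,\dots,m_l$ within $C\Lambda'e$, and it lies in $f^{-1}(I)$. Write $m_j=\exp_{z_j}(p_j)$ and
$$
\mathcal G(v)_j=v_{j+1}-\exp_{z_{j+1}}^{-1}\big(g_\sigma\exp_{z_j}(v_j)\big).
$$
Then $\|\mathcal G(p)\|\le2e$ and $\|d\mathcal G(v)-\mathcal F\|\le C\|v\|$. Let $\mathcal H$ be the right inverse of Lemma \ref{linear}. On the ball $\|q\|\le4e$, the map $q\mapsto q-\mathcal G(p+\mathcal Hq)$ has Lipschitz constant at most $C\Lambda'^2e\le1/2$, so it has a fixed point. The corresponding zero of $\mathcal G$ is an orbit that shadows $m_0,\dots,m_l$ within $8\Lambda'e$.

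\hfill Q.E.D.

\section{Proof of Theorem \ref{main}.}

In both cases we may assume that $N\le\lambda^a$. Set
$$
\eta=\lambda^{-1/2},\qquad n=\lceil(T+1)/\tau_*\rceil,\qquad\Lambda=\Lambda(T),\qquad R=\lambda^{3\delta}\Lambda .
$$
For large $\lambda$, both $CnN$ and $(CN)^6$ are at most $\lambda^\delta$, and
\begin{equation}\label{sizes}
\lambda^{2\delta}\Lambda'=o(R),\qquad\eta R\le\lambda^{-1/3},\qquad\eta\,\lambda^{12\delta}R^3\le\lambda^{-2\epsilon}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(e^{CT}\lambda^{C-\delta N})$. This property survives multiplication by $C^n$ or by a fixed power of $\lambda$. The quantity $\lambda^{CN}\exp(-c\lambda^{2\delta})$ is negligible.

Let $|\tau|\le\tau_*$ and $k\asymp\lambda$, and write $dV_M=\mathcal V(v)\,dv$ in geodesic coordinates. In the charts used in (\ref{taylor}) we have
\begin{equation}\label{derivs}
|\partial^\nu\log E|+|\partial^\nu\mathcal V|\le C\lambda^{\delta|\nu|},\qquad|\partial^\nu b_j|\le C\lambda^{\delta(|\nu|+j)}
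\end{equation}
for $|\nu|\le N+2$ and $j<N$. Moreover, the remainder in (\ref{step}) is at most $\lambda^{C-N/2}$, which is at most $1$ since $N\ge C$. In case (a) these bounds hold because $\lambda$ is large in terms of $N$. In case (b) they follow from Lemma \ref{analytic} and Cauchy's inequalities. From now on the two cases are treated together.

\medskip

\textit{Reduction to an integral over chains.}
Choose $\varrho$ supported in a fixed compact subset of $(0,\infty)$, equal to $1$ on $[1/(2\max f),\,2/\min f]$, with $|\varrho^{(i)}|\le(CN)^i$ for $i\le3N$ \cite[Theorem 1.4.2]{ho}. If $\varrho(k/\lambda)\ne1$, the eigenvalues at level $k$ are at distance at least $c(k+\lambda)$ from $\lambda$. Since $|\widehat\chi(\xi)|\le2T(\lambda^\delta/|\xi|)^N$ and $\Pi_k(x,x)\le C(1+k)^d$, up to a negligible error our kernel equals
$$
\sum_k\varrho(k/\lambda)\int\chi(\tau)\,e^{-i\lambda\tau}\,U_k(\tau)(x,y)\,d\tau .
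$$
Write $U_k(\tau)=U_k(\tau/n)^n$ and replace each factor by the main term of (\ref{step}). By (\ref{gauss}), the exact and approximate factors have $L^1$ norm at most $C$ in each variable. The total error is therefore negligible.

A \emph{chain} consists of a time $\tau$ and points $m_0=\pi(x),m_1,\dots,m_{n-1},m_n=\pi(y)$ such that every $(\tau/n,m_j,m_{j+1})$ lies in $\mathcal O$. Choose lifts $x_j\in X$ of the $m_j$ with $x_0=x$ and $x_n=y$. The product $\prod_jE(\tau/n,x_j,x_{j+1})$ does not depend on the lifts; let $\Phi$ be its principal logarithm. By (\ref{gauss}),
\begin{equation}\label{rePhi}
\Re\,\Phi\le-c\,e^2,\qquad e^2=\sum_j\dist_M(g_{\tau/n}m_j,m_{j+1})^2 .
\end{equation}
Put
$$
\mathcal A(t)=\varrho(t)\,(\lambda t)^{dn}\prod_{j=0}^{n-1}\ \sum_{l<N}(\lambda t)^{-l}\,b_l(\tau/n,m_j,m_{j+1}).
$$
For each chain, Poisson summation turns the sum over $k$ into
$$
\sum_k\mathcal A(k/\lambda)\,e^{k\Phi}=\lambda\sum_{l\in\mathbb Z}\int\mathcal A(t)\,e^{\lambda t(\Phi+2\pi il)}\,dt .
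$$
We have $|\mathcal A^{(i)}|\le(C\lambda^d)^n\lambda^{\delta i}$ for $i\le N$. After $N$ integrations by parts, the $l$-th integral is therefore at most
$$
(C\lambda^d)^n\left(\frac{\lambda^\delta}{\lambda|\Phi+2\pi il|}\right)^Ne^{-c\lambda e^2}.
$$
The integral of $e^{-c\lambda e^2}$ over $m_1,\dots,m_{n-1}$ is at most $(C\lambda^{-d})^{n-1}$.

Call a chain \emph{good} if $\lambda|\Phi|\le\lambda^{4\delta}$. We have shown that the terms with $l\ne0$ are negligible, and so is the contribution to the term $l=0$ of any set of chains that are not good. Hence, up to a negligible error,
\begin{equation}\label{chains}
S_{\chi e^{-i\lambda(\cdot)}}(x,y)=\lambda\int_{\mathcal B}\int\chi(\tau)\,e^{-i\lambda\tau}\,\mathcal A(t)\,e^{\lambda t\Phi}\,dt\,d\tau\,dV_M(m_1)\cdots dV_M(m_{n-1}).
\end{equation}
Here $\mathcal B$ is any measurable set of chains containing all good chains with $\tau\in\supp\chi$. By (\ref{rePhi}), a good chain has $e\le C\eta\lambda^{2\delta}$.

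\medskip

\textit{Location of the good chains.}
A \emph{segment} is a pair $\gamma=(z,\tau_\gamma)\in X\times[-T,T]$ satisfying (\ref{chord}), where now we only require $\eta|u|$ and $\eta|u'|$ to be small. Put $z_j=g_{j\tau_\gamma/n}(z)$, and let $\mathcal F$ be the operator of \S2 along this orbit. Let $\mathcal N_\gamma$ be the set of chains with
$$
|\tau-\tau_\gamma|\le2\lambda^{-1/4},\qquad\dist_M(m_j,\pi z_j)\le2\lambda^{-1/4}\quad(0\le j\le n).
$$
On $\mathcal N_\gamma$ we use coordinates $(s,v)$ defined by
$$
\tau=\tau_\gamma+\eta^2s,\qquad x_j=z_j+\eta v_j,\qquad v_0=u,\quad v_n=u'.
$$
Formula (\ref{taylor}) and the Taylor expansion of the flow give, on $\mathcal N_\gamma$,
$$
\lambda\Phi=if(z)s+O\big(\|v\|^2+\eta^2s^2\big),\qquad\|\mathcal Fv\|\le C\eta^{-1}e+C\eta\big(|s|+\|v\|^2\big).
$$
A good chain in $\mathcal N_\gamma$ thus satisfies
\begin{equation}\label{good}
|s|\le C\big(\lambda^{4\delta}+\|v\|^2\big),\qquad\|\mathcal Fv\|\le C\lambda^{2\delta}+C\eta\|v\|^2 .
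\end{equation}

We call $\gamma$ \emph{central} if $\mathcal N_\gamma$ contains a good chain with $\|v\|\le R$. We then denote the vector $v$ of one such chain by $p$. By (\ref{sizes}) and (\ref{good}), $\|\mathcal Fp\|\le C\lambda^{2\delta}$. The \emph{box} of a central segment is
$$
\mathcal B_\gamma=\big\{\|v\|\le3R,\ |s|\le\lambda^\delta R^2\big\}.
$$
Every chord is central: take $s=0$ and $v_1=\dots=v_{n-1}=0$.

\begin{lem}\label{boxes}
\begin{enumerate}
\item If $\gamma$ is central, every good chain in $\mathcal N_\gamma$ lies in $\mathcal B_\gamma$.
\item Every good chain with $\tau\in\supp\chi$ lies in the box of a central segment.
\item If $\gamma$ is central, $|\tau_\gamma|\le T-1$, and $(u,u')$ is within $\lambda^\delta/4$ of the graph of $d g_{\tau_\gamma}$, then $\gamma$ is a neighbour of a chord.
\end{enumerate}
\end{lem}

\textit{Proof.} For the first statement, $v-p$ vanishes at both ends. So (\ref{coercive}) and (\ref{good}) give
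$$
\|v\|\le R+C\Lambda'\lambda^{2\delta}+C\Lambda'\eta\|v\|^2 .
$$
On $\mathcal N_\gamma$ we have $\Lambda'\eta\|v\|\le Cn^{3/2}\lambda^{1/6-1/4}=o(1)$. Hence $\|v\|\le2R$, and then $|s|\le CR^2$.

For the other two statements we need a lifting procedure. Suppose that a good chain is within $C\eta R$, in $\ell^2$, of an orbit in $M$ whose duration $\tau'$ differs from $\tau$ by $O(\eta^2R^2)$. Lift this orbit to $X$, starting at the point $z$ for which $x=z+\eta u$. Then $y=e^{i\theta}(g_{\tau'}z+\eta u')$ for some $|\theta|\le\pi$. By (\ref{taylor}),
$$
\Phi\equiv-i\theta+O(\eta^2R^2)\pmod{2\pi i},
$$
so $\theta=O(\eta^2R^2)$. As $\tau'$ varies, $d\theta/d\tau'=-f(z)+O(\eta R)$. Changing $\tau'$ by $O(\eta^2R^2)$, we therefore achieve $\theta=0$ and obtain a segment. This moves the nodes of the orbit by $o(\eta)$ in $\ell^2$.

A good chain has $\Lambda'^2e=o(1)$. By Lemma \ref{shadow} it is within $C\eta\Lambda'\lambda^{2\delta}=o(\eta R)$ of an orbit of the same duration. Lifting this orbit gives a central segment, and the second statement follows.

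For the third, there is a solution $v^0$ of $\mathcal Fv^0=0$ whose end values are within $\lambda^\delta/4$ of $(u,u')$. Applying (\ref{coercive}) to $v^0-p$ gives $\|v^0\|\le2R$. The points $\pi(z_j+\eta v^0_j)$, $0\le j\le n$, then have $e\le C\eta^2R^2$. By Lemma \ref{shadow} and (\ref{sizes}), they are within $C\Lambda'\eta^2R^2=o(\eta)$ of an orbit. The ends of this orbit are within $\eta\lambda^\delta/2$ of $\pi(x)$ and $\pi(y)$, and the good chain corresponding to $p$ is within $C\eta R$ of it. Its lift is the required chord.

\hfill Q.E.D.

\bigskip

If the central segments $\gamma$ and $\gamma'$ are neighbours, then $\mathcal B_{\gamma'}\subseteq\mathcal N_\gamma$. By Lemma \ref{boxes}, their boxes contain the same good chains, and in particular they meet. Conversely, if the boxes meet, then the durations and the projected orbits differ by $O(\lambda^{-1/3})$. It follows that being neighbours is an equivalence relation on central segments, and that inequivalent segments have disjoint boxes.

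Two segments are neighbours if their durations differ by at most $c\lambda^{-1/4}$ and their projected initial points by at most $\lambda^{-1/4}e^{-CT}$. All these initial points are within $\lambda^{-1/3}$ of $\pi(x)$. Hence there are at most $\lambda e^{CT}$ classes. This proves item 1 of the Theorem.

Choose one central segment in each class, taking the given element of $\Gamma$ if the class contains a chord. In (\ref{chains}) we let $\mathcal B$ be the union of the corresponding boxes. By the bound on the number of classes, it suffices to compute the contribution $S_\gamma$ of each box up to a uniformly negligible error.

\medskip

\textit{The contribution of a box.}
Write $f=f(z)$ and $dv=dv_1\cdots dv_{n-1}$. In the coordinates $(s,v)$,
$$
S_\gamma=\lambda^de^{-i\lambda\tau_\gamma}\int_{\mathcal B_\gamma}\int\varrho(t)\,t^{dn}e^{-is}\,J(\eta)\,dt\,ds\,dv,
$$
where
$$
J(\eta)=e^{t\eta^{-2}\Phi}\;\chi(\tau_\gamma+\eta^2s)\prod_{j=0}^{n-1}\Big(\sum_{l<N}(\eta^2/t)^l\,b_l\Big)\prod_{j=1}^{n-1}\mathcal V(\eta v_j).
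$$
The $b_l$ in the $j$-th factor, and the $j$-th summand $\log E$ of $\Phi$, are evaluated at
$$
\big((\tau_\gamma+\eta^2s)/n,\ z_j+\eta v_j,\ z_{j+1}+\eta v_{j+1}\big).
$$
We expand $J$ by regarding $\eta$ as a variable in $[0,\lambda^{-1/2}]$, with $t$, $s$ and $v_0,\dots,v_n$ fixed. By (\ref{taylor}), the value of $\eta^{-2}\Phi$ at $\eta=0$ is $ifs+Q(v)$, where
$$
Q(v)=\sum_{j<n}\psi_{z_j,\tau_\gamma/n}(v_j,v_{j+1}).
$$
By (\ref{repsi}), $\Re\,Q(v)\le-c\|\mathcal Fv\|^2$. Integrating one variable at a time gives
\begin{equation}\label{mass}
\int e^{-c\|\mathcal Fv\|^2}dv\le C^n .
\end{equation}

On the box, $|v_j|$ and $|s|^{1/2}$ are at most $\lambda^\delta R$. By (\ref{derivs}) and the chain rule, the $i$-th $\eta$-derivative of each amplitude factor of $J$, and of each summand of $\Phi$, is at most $C(\lambda^{3\delta}R)^i$. Since $\eta^{-2}\Phi(\eta)=\int_0^1(1-r)\,\Phi''(r\eta)\,dr$ and $i+2\le3i$, we obtain
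$$
|\partial_\eta^i(\eta^{-2}\Phi)|\le Cn(\lambda^{3\delta}R)^{i+2}\le(\lambda^{10\delta}R^3)^i\qquad(1\le i\le N).
$$
In particular, by (\ref{sizes}), $\eta^{-2}\Phi$ differs from $ifs+Q$ by $o(1)$. Taking the exponential and the product of the $O(n)$ factors costs at most a further $(CnN)^i$. Hence
$$
|J^{(N)}(\eta)|\le C^n\,(\lambda^{12\delta}R^3)^N\,e^{-c\|\mathcal Fv\|^2}.
$$
By (\ref{sizes}) and (\ref{mass}), we may therefore replace $J$ by its Taylor polynomial of degree $N-1$, with negligible error.

This polynomial has the form
$$
\mathbf b\;e^{t(ifs+Q(v))}\sum_{j<N}\eta^j\,P_j(t,s,v),\qquad\mathbf b=\prod_{j<n}b_0(\tau_\gamma/n,\pi z_j,\pi z_{j+1}),
$$
where $P_0=\chi(\tau_\gamma)$. Each $P_j$ is a polynomial in $(s,v)$ of degree at most $3j$, if $s$ is counted with weight two, and a Laurent polynomial in $t$ with exponents of modulus at most $j$. It has parity $j$ in $v$, because $J$ is invariant under $(\eta,v)\mapsto(-\eta,-v)$.

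The sum of the moduli of the coefficients of a polynomial is submultiplicative, and each factor of $\mathbf b$ is bounded away from zero. Divide the $j$-th amplitude factor by the corresponding factor of $\mathbf b$, and repeat the preceding computation at $\eta=0$ with this norm. It shows that the moduli of the coefficients of $P_j$ add up to at most $\lambda^{12\delta j}$.

We now extend the $s$-integration to $\mathbb R$. If $\|v\|\le3R$ and $|s|\ge\lambda^\delta R^2$, then $|ifs+Q(v)|\ge c|s|$ and $\eta^j|P_j|\le|s|^{3j/2}$. Integrate by parts $3N$ times in $t$. Each integration gains a factor $C\lambda^\delta/|s|\le|s|^{-5/6}$, since $|s|\ge\lambda^{7\delta}$. The $t$-integral is thus $O\big(C^n|s|^{-N}e^{-c\|\mathcal Fv\|^2}\big)$, and the added region is negligible.

The $(t,s)$-integral can now be evaluated by Fourier inversion:
$$
\int\!\!\int H(t)\,s^q\,e^{is(ft-1)}\,dt\,ds=\frac{2\pi}{f}\,\Big(\frac if\,\partial_t\Big)^qH\Big|_{t=1/f}.
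$$
Since $\varrho=1$ near $1/f$, we get, up to a negligible error,
\begin{equation}\label{vint}
S_\gamma=\frac{2\pi}{f}\,\lambda^de^{-i\lambda\tau_\gamma}\,\mathbf b\,f^{-dn}\sum_{j<N}\eta^j\int_{\|v\|\le3R}\widetilde P_j(v)\,e^{Q(v)/f}\,dv .
\end{equation}
Here $\widetilde P_j$ is a polynomial of degree at most $3j$ and parity $j$. At most $3j/2$ derivatives in $t$ are taken, and each multiplies the sum of the moduli of the coefficients by at most $C(n+N)$. For $\widetilde P_j$ this sum is therefore at most $\lambda^{14\delta j}$.

Finally, let $\|v\|\ge3R$. Applying (\ref{coercive}) to $v-p$ gives
$$
\|\mathcal Fv\|\ge\frac{\|v-p\|}{\Lambda'}-C\lambda^{2\delta}\ge\frac{\|v\|}{2\Lambda'}\ge\lambda^{2\delta}.
$$
By (\ref{mass}), extending the integrals in (\ref{vint}) to all $v_1,\dots,v_{n-1}$ changes the result by $O\big(C^n\lambda^{CN}\exp(-c\lambda^{4\delta})\big)$, which is negligible.

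\medskip

\textit{The coefficients.}
Fix for a moment $z,\tau_\gamma,n,t,s,u,u'$, and let $k\to\infty$ with $\eta=(t/k)^{1/2}$. By (\ref{step}), applied near the time $\tau_\gamma$, the function
$$
\eta^{2d}\,U_k(\tau_\gamma+\eta^2s)\big(z+\eta u,\ g_{\tau_\gamma}z+\eta u'\big)
$$
has an asymptotic expansion in powers of $\eta$. Its leading coefficient is
$$
(t/\pi)^d\,w(z,\tau_\gamma)\,e^{t(ifs+\psi_{z,\tau_\gamma}(u,u'))},
$$
and the others are multiples of this by polynomials in $s,u,u',t^{\pm1}$.

By the group law and Laplace's method with $n$ fixed, the same expansion is obtained by integrating in $dv$ the Taylor series of $t^{dn}J$, with the factor $\chi$ omitted. The two sets of coefficients therefore agree, as functions of $(t,s,u,u')$. Multiplication by the Taylor series of $\chi$ and the Fourier inversion above both commute with the integration in $dv$. We conclude that, up to a negligible error,
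\begin{equation}\label{onebox}
S_\gamma=W_\gamma\sum_{j<N}\lambda^{-j/2}G_{\gamma,j},\qquad G_{\gamma,j}=\frac{\int\widetilde P_j\,e^{Q/f}\,dv}{\int e^{Q/f}\,dv}.
\end{equation}
Moreover, $G_{\gamma,j}$ does not depend on $n$. It is a linear combination of derivatives of $\chi$ at $\tau_\gamma$, whose coefficients are polynomials of parity $j$ in $(u,u')$ determined by $(z,\tau_\gamma)$. This defines the $G_j$, and $G_0=1$.

To estimate $G_{\gamma,j}$, let $v$ now denote a vector with $v_0=v_n=0$, and let $\widehat u=(u,0,\dots,0,u')$. Then
$$
Q(v+\widehat u)=Q(v)+\ell(v)+Q(\widehat u),
$$
where the linear form $\ell$ involves only $v_1$ and $v_{n-1}$. Since $v_0=v_n=0$, we have $|\ell(v)|\le C|\widehat u|\,\|\mathcal Fv\|$. For complex $v$, the symmetric bilinear form associated with $Q$ satisfies
$$
-\Re\,Q(v,\overline v)\ge c\|\mathcal Fv\|^2\ge c\|v\|^2/\Lambda'^2 .
$$
The covariance of the complex Gaussian $e^{Q/f}$ therefore has norm at most $C\Lambda'^2$. Its mean $v_c$ solves $2Q(v_c,\cdot)=-\ell$. Testing this equation on $\overline{v_c}$ gives $\|\mathcal Fv_c\|\le C|\widehat u|$, and so $\|v_c\|\le C\Lambda'|\widehat u|$.

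By Wick's rule, the average of a monomial of degree at most $3j$ is at most $\big(C\Lambda'(|\widehat u|+\sqrt N)\big)^{3j}$. Thus
\begin{equation}\label{wick}
|G_{\gamma,j}|\le\lambda^{14\delta j}\Big(C\Lambda'\big(|\widehat u|+\sqrt N\big)\Big)^{3j}.
\end{equation}
For a chord, $|\widehat u|\le2\lambda^\delta$, and the right hand side is at most $(\lambda^{20\delta}\Lambda^3)^j$. This proves item 3.

It remains to discard the classes that contain no chord. Let $\gamma$ represent such a class. If $|\tau_\gamma|>T-1$, then all the $G_{\gamma,j}$ vanish. Otherwise, Lemma \ref{boxes} and (\ref{repsi}) give $|W_\gamma|\le C\lambda^d\exp(-c\lambda^{2\delta})$. Since $|\widehat u|\le R$, (\ref{wick}) gives $|G_{\gamma,j}|\le\lambda^{Cj}$. In either case (\ref{onebox}) is negligible.

Summing (\ref{onebox}) over the classes yields (\ref{formula}), and the Theorem is proved.

\hfill Q.E.D.

\section{Proof of Corollary \ref{anosov}.}

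We first show that $\Lambda(T)\le CT$ for $T\ge2$. For any $s_0$, variation of constants gives
\begin{equation}\label{voc}
V(s)=dg_{s-s_0}V(s_0)+\int_{s_0}^sdg_{s-r}\,\mathcal LV(r)\,dr .
\end{equation}
If $\|dg_\tau\|=O(1+|\tau|)$, the claim follows by taking $s_0=0$.

Suppose now that $I$ is a hyperbolic band. The kernel of $\omega$ on $\ker df$ is $\mathbb R\upsilon_f$, so $E^s\oplus E^u$ is a symplectic subbundle. Its symplectic complement $E^c$ is a continuous invariant bundle of planes, which contains $\upsilon_f$ and is transverse to $\ker df$. Choose a continuous section $Z$ of $E^c$ with $df(Z)=1$. Then
$$
dg_\tau(\upsilon_f)=\upsilon_f,\qquad dg_\tau(Z)=Z+c_\tau\upsilon_f,
$$
where $c_\tau$ is a continuous additive cocycle. Hence $|c_\tau|\le C(1+|\tau|)$, and $dg_\tau$ grows at most linearly on $E^c$.

The projections onto $E^s$, $E^u$ and $E^c$ are bounded and commute with $\mathcal L$. Apply (\ref{voc}) with $s_0=0$ to the components of $V$ in $E^s$ and $E^c$, and with $s_0=\tau$ to the component in $E^u$. This gives $\Lambda(T)\le CT$.

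For $T\le\lambda^a$ and large $\lambda$ we thus have $\Lambda(T)\le\lambda^{1/6-\epsilon}$, and Theorem \ref{main} applies. Moreover $\Lambda(T)^3\le\lambda^\epsilon$, so item 3 of the Theorem gives
$$
\lambda^{-j/2}|G_{\gamma,j}|\le\lambda^{(2\epsilon-1/2)j}.
$$

If $T\le B\log\lambda$, the right hand side of (\ref{formula}) is at most $\lambda^{CB+C-\delta N}$. This is $O(\lambda^{-L})$ for a suitable fixed $N$. Estimating the terms with $j\ge1$ by the last inequality completes the proof of the first statement.

In the analytic case, with $T\le\lambda^a$ and $N=\lfloor\lambda^a\rfloor$, the logarithm of the right hand side of (\ref{formula}) is at most
$$
C\lambda^a+\big(C-\delta\lfloor\lambda^a\rfloor\big)\log\lambda .
$$
This is less than $-\lambda^a$ for large $\lambda$, which proves the second statement.

\hfill Q.E.D.

\end{document}
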